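\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb{C}} \def\Q{\mathbb{Q}} \def\R{\mathbb{R}} \def\Z{\mathbb{Z}}
\def\ri{\mathrm{i}} \def\rRe{\mathrm{Re}\,} \def\rIm{\mathrm{Im}\,}
\def\vG{\varGamma} \def\vD{\varDelta} \def\ve{\varepsilon}
\def\cV{\mathcal{V}} \def\cW{\mathcal{W}} \def\cB{\mathcal{B}}
\def\ba{\boldsymbol{a}} \def\bc{\boldsymbol{c}} \def\bp{\boldsymbol{p}}
\def\bq{\boldsymbol{q}} \def\bh{\boldsymbol{h}} \def\bH{\boldsymbol{H}}
\def\1{\boldsymbol{1}} \def\hgF{{}_3F_2} \def\hgf{{}_3f_2}
\title{\bf Three-Term Relations for Restricted $\boldsymbol{{}_3F_2(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
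Ebisu and Iwasaki established linear independence, uniqueness and
simultaneousness for three-term relations of $\hgF(1)$ with five free
parameters. We treat every algebraic family of parameters that is
invariant under a nonzero integer shift, including one-parameter
families. The contiguous functions still span a space of dimension two,
with exactly four exceptions up to Thomae symmetry and contiguity.
The exceptions are lines, and we sum the series on each of them.
\end{abstract}

\section{Introduction}

Any three $\hgF(1)$ series whose parameters differ by integers are
linearly related over the rational functions. Ebisu and Iwasaki
\cite[Theorem 1.1]{EI} proved that two distinct ones never are. They
deduced that three-term relations are unique, and showed that each
relation is shared by six companion functions. Their theorem concerns
five independent parameters. Summation formulas and continued fractions,
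however, usually live on smaller families, where the series might satisfy
relations that are not specializations of general ones. An extension to
restricted series is mentioned as a possibility in \cite[Remark 5.2]{EI}.

This question underlies the search for gamma product formulas. Ebisu's
method \cite{Ebisu} finds such formulas by making one coefficient of a
three-term relation vanish along a line; see also Beukers and
Forsg\aa rd \cite{BF}. The method misses nothing as long as linear
independence persists on the line. For ${}_2F_1$, Iwasaki \cite{Iwasaki}
showed that non-elementary formulas in certain regions of directions do
come from contiguous relations, and this study is continued in \cite{IK}.
For $\hgF(1)$, Wimp \cite{Wimp} excluded a closed form for the
unrestricted series by analyzing the recurrence in one direction.
In this article we settle the question of linear independence for
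$\hgF(1)$ in all integer directions and with arbitrary complex offsets.

Write $\ba=(a_0,a_1,a_2;b_1,b_2)$, $\1=(1,1,1;1,1)$ and
$s=s(\ba)=b_1+b_2-a_0-a_1-a_2$. It is classical that
\[
F(\ba):=\frac{\hgF(\ba;1)}{\vG(b_1)\vG(b_2)\vG(s)}
\]
extends to an entire function on $\C^5$. Introduce coordinates
$x=(x_1,\dots,x_5)$ by
\begin{gather*}
a_0=x_2+x_3,\qquad a_1=x_1+x_3,\qquad a_2=x_1+x_2,\\
b_1=x_1+x_2+x_3+x_4,\qquad b_2=x_1+x_2+x_3+x_5.
\end{gather*}
Thomae's transformation says that $F$ is a symmetric function of $x$
(see \cite[Chapter 3]{Bailey} and \cite{BLS}). The ten forms $a_i$,
$b_j-a_i$, $s$ are the sums $x_{ij}:=x_i+x_j$. In the new coordinates the
lattice of integer shifts of $\ba$ is $\Z^5\cup(\Z+\frac12)^5$.

A {\sl family} is an irreducible algebraic subvariety $Z\subset\C^5$ that
is invariant under some nonzero integer shift. Examples are the
{\sl rational lines} $\ba=\bc+w\bp$ with $\bc\in\C^5$ and
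$\bp\in\Z^5\setminus\{0\}$, and all affine subspaces containing one.
We call $Z$ {\sl degenerate} if some $x_{ij}$ is identically a nonpositive
integer on $Z$, that is, if a Thomae transform of the series terminates.
For $\bp,\bq\in\Z^5$ write
\begin{gather}
F(\ba+\bp)=U(\ba;\bp)F(\ba)+V(\ba;\bp)F(\ba+\1),\label{eqn:UV}\\
\vD(\ba;\bp,\bq):=U(\ba;\bp)V(\ba;\bq)-U(\ba;\bq)V(\ba;\bp).\notag
\end{gather}
The rational functions $U$ and $V$ can be computed by
\cite[Recipe 5.4]{EI}. They restrict to every nondegenerate family
(Lemma \ref{lem:pole}).

Consider four rational lines, parametrized in the coordinates $x$ by $w\in\C$:
\begin{align*}
L_1&:\ (w-\tfrac13,\ w,\ w+\tfrac13,\ 0,\ \tfrac12),\\
L_2&:\ (w-\tfrac14,\ w,\ w+\tfrac14,\ w+\tfrac12,\ 0),\\
L_3&:\ (\tfrac w2-\tfrac15,\ \tfrac w2,\ \tfrac w2+\tfrac15,\
        \tfrac w2-\tfrac25,\ \tfrac w2+\tfrac25),\\
L_4&:\ (\tfrac w2-\tfrac13,\ \tfrac w2,\ \tfrac w2+\tfrac13,\
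        \tfrac{3w}2-\tfrac16,\ \tfrac{3w}2+\tfrac16).
\end{align*}
A line is {\sl exceptional} if it arises from one of these by a
permutation of $x$ and an integer shift of $\ba$. Finally, put
$\hgf(\ba):=\vG(a_0)\vG(a_1)\vG(a_2)\vG(s)F(\ba)$ as in \cite{EI}.
Its six companions are recalled in \S\ref{sec:caso}.

\begin{theorem}\label{thm:main}
Let $Z$ be a nondegenerate family and let $\bp,\bq\in\Z^5$.
If $Z$ is not an exceptional line, then the following hold.
\begin{enumerate}
\item $F(\ba)$ and $F(\ba+\1)$ are linearly independent over the function
field $\C(Z)$. More generally, $F(\ba+\bp)$ and $F(\ba+\bq)$ are
independent if and only if $\vD(\ba;\bp,\bq)$ does not vanish
identically on $Z$.
\item In that case there are unique $u,v\in\C(Z)$ with
$F(\ba)=uF(\ba+\bp)+vF(\ba+\bq)$ on $Z$. They are the restrictions of the
coefficients of the unrestricted relation.
\item If no $x_{ij}$ is identically an integer on $Z$, then every linear
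relation over $\C(Z)$ among shifts of $\hgf$ is satisfied by all six
companions.
\end{enumerate}
If $Z$ is an exceptional line, then any two shifts of $F$ are linearly
dependent over $\C(Z)$, and all three assertions fail.
On $L_1,\dots,L_4$ one has, with $\phi:=(1+\sqrt5)/2$,
\begin{align}
\hgF\Big({2w-\frac13,\,2w,\,2w+\frac13\atop 3w,\ 3w+\frac12};1\Big)
&=\Big(\frac32\Big)^{6w-1},\label{eqn:L1}\\
\hgF\Big({2w-\frac14,\,2w,\,2w+\frac14\atop 4w+\frac12,\ 3w};1\Big)
&=2^{10w-2}(\sqrt2-1)^{4w-1}
\frac{\vG(3w)\vG(w+\frac12)}{\sqrt\pi\,\vG(4w)},\label{eqn:L2}\\
\hgF\Big({w-\frac15,\,w,\,w+\frac15\atop 2w-\frac25,\ 2w+\frac25};1\Big)
&=\Big(\frac5\phi\Big)^{5w-2}
\frac{\vG(w)\vG(2w-\frac25)\vG(2w+\frac25)}
{\vG(\frac25)\vG(\frac35)\vG(5w-1)},\label{eqn:L3}\\
\hgF\Big({w-\frac13,\,w,\,w+\frac13\atop 3w-\frac16,\ 3w+\frac16};1\Big)
&=(18\sqrt3-27)^{3w-1}
\frac{3\,\vG(3w-\frac16)\vG(3w+\frac16)}
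{2\sqrt\pi\,\vG(6w-\frac12)},\label{eqn:L4}
\end{align}
as identities of meromorphic functions of $w$.
\end{theorem}

On $Z=\C^5$ one has $\vD\neq0$ for $\bp\ne\bq$ by
\cite[Proposition 5.3]{EI}, so this case is
\cite[Theorem 1.1 (1)--(3)]{EI}. On smaller families the condition on
$\vD$ is unavoidable: on the hyperplane $a_0=a_1$, for instance, raising
$a_0$ has the same effect as raising $a_1$.

\begin{remark}\label{rem:rank}
The {\sl rank} of a family $Z$ is the dimension of the $\C(Z)$-span
$\cV(Z)$ of all $F(\ba+\bp)|_Z$, $\bp\in\Z^5$. It is invariant under
integer shifts and permutations of $x$, and every family has a
nondegenerate shift. So the theorem has a form with no hypothesis on the
family: {\sl the exceptional lines have rank one, and every other family
has rank two.}
\end{remark}

Formula \eqref{eqn:L1} is a case of Lambert's classical series for a root
of a trinomial. We know no source for \eqref{eqn:L2}--\eqref{eqn:L4}, but
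strange evaluations are widely scattered in the literature, and our main
claim is the completeness of the list.

The proof rests on the fact that, on a line of rank one, $F$ divides
certain Casoratians which are products of reciprocal gamma functions.
This bounds the density of its zeros from above, while an integral
representation bounds it from below. Comparing the bounds leads to a
covering problem for arithmetic progressions, which has four solutions.

\section{Casoratians and Principal Parts}\label{sec:caso}

We regard $e=ij$ as an edge of the complete graph $K_5$ on
$\{1,\dots,5\}$ and write $x_e=x_{ij}$. Put
\begin{align*}
\tau(\ba)&=(a_0+1-b_1,\,a_1+1-b_1,\,a_2+1-b_1;\ 2-b_1,\,b_2+1-b_1),\\
\sigma(\ba)&=(a_0,\,a_0+1-b_1,\,a_0+1-b_2;\ a_0+1-a_1,\,a_0+1-a_2).
\end{align*}
The six companions are $y_0=\hgf(\ba)$, $y_1=\hgf(\tau(\ba))$, the
function $y_2$ obtained from $y_1$ by exchanging $b_1$ and $b_2$,
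$y_\infty=e^{\ri\pi s}\hgf(\sigma(\ba))$, and two functions obtained from
$y_\infty$ by permuting the $a_i$. They are the values at $z=1$ of local
solutions $y(\ba;z)$ of the hypergeometric equation, and
$\partial_zy(\ba;z)=y(\ba+\1;z)$. By \cite[\S\S2--3]{EI} all six satisfy
\begin{equation}\label{eqn:simul}
y(\ba+\bp)=r_1(\ba;\bp)\,y(\ba)+r(\ba;\bp)\,y(\ba+\1)
\end{equation}
with the same rational coefficients.

Casoratians of companions are used for error estimates in \cite{EI2}.
We derive the two that we need.

\begin{lemma}\label{lem:caso}
The following identities of entire functions hold:
\begin{align}
F(\ba)F(\tau(\ba+\1))-a_0a_1a_2F(\ba+\1)F(\tau(\ba))
&=\frac{\sin\pi b_1}{\pi\prod_{e\ni5}\vG(x_e)},\label{eqn:S}\\
F(\ba)F(\sigma(\ba+\1))+a_1a_2F(\ba+\1)F(\sigma(\ba))
&=\frac1{a_0\prod_{e\not\ni1}\vG(x_e)}.\label{eqn:K}
\end{align}
\end{lemma}

\begin{proof}
We may take $\ba$ generic with $\rRe s>1$. Let $W=y_0y_1'-y_0'y_1$ be
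the Wronskian in $z$. Then $z^{b_1+b_2-1}(1-z)^{1-s}W$ is annihilated by
the adjoint operator
$\theta(\theta+1-b_1)(\theta+1-b_2)-z\prod_i(\theta+1-a_i)$, where
$\theta=z\partial_z$. Comparing leading terms at $z=0$ gives
\[
W=\frac{\sin\pi b_1}{\pi}\,
\frac{\prod_i\vG(a_i)\vG(1+a_i-b_1)}{\vG(b_2)\vG(1+b_2-b_1)}\,
\frac{(1-z)^{s-1}}{z^{b_1}}\,
\hgF\Big({b_2-a_0,\,b_2-a_1,\,b_2-a_2\atop b_2,\ 1+b_2-b_1};z\Big).
\]
The $k$-th coefficient of the last series is asymptotic to
$k^{s-2}\vG(b_2)\vG(1+b_2-b_1)/\prod_i\vG(b_2-a_i)$.
Letting $z\uparrow1$ we obtain
\[
y_0(\ba)y_1(\ba+\1)-y_0(\ba+\1)y_1(\ba)
=\frac{\sin\pi b_1}{\pi}\,\vG(s-1)
\prod_i\frac{\vG(a_i)\vG(1+a_i-b_1)}{\vG(b_2-a_i)},
\]
which is \eqref{eqn:S}. Thomae's second relation, as written in
\cite[\S1]{EI}, is
\[
e^{-\ri\pi s}y_\infty=
\frac{\sin\pi a_1\sin\pi a_2\cdot y_0
-\sin\pi(a_1-b_1)\sin\pi(a_2-b_1)\cdot y_1}
{\sin\pi b_1\,\sin\pi(b_2-a_0)}.
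\]
The coefficients of $y_\infty,y_0,y_1$ all change sign under
$\ba\mapsto\ba+\1$. Taking the Casoratian with $y_0$ and using the
reflection formula gives \eqref{eqn:K}.
\end{proof}

\begin{lemma}\label{lem:pole}
The poles of $U(\ba;\bp)$ and $V(\ba;\bp)$ lie on the hyperplanes
$x_e\in\Z_{\le0}$. Hence, if $Z$ is nondegenerate, $F(\ba)$ and
$F(\ba+\1)$ span $\cV(Z)$. They do not both vanish identically on such a $Z$.
\end{lemma}

\begin{proof}
The entire function
$\tilde F(\ba):=e^{\ri\pi(a_0-a_1-a_2)}F(\sigma(\ba))/\prod_{e\ni1}\vG(x_e)$
is a $\Z^5$-periodic multiple of $y_\infty/\{\vG(s)\prod_i\vG(a_i)\}$.
By \eqref{eqn:simul} it satisfies \eqref{eqn:UV}. By \eqref{eqn:K},
\begin{equation}\label{eqn:ten}
F(\ba)\tilde F(\ba+\1)-F(\ba+\1)\tilde F(\ba)
=-\frac{e^{\ri\pi(a_0-a_1-a_2)}}{a_0a_1a_2\prod_e\vG(x_e)}.
\end{equation}
This vanishes only on the stated hyperplanes. Now apply Cramer's rule.
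\end{proof}

On a line $x=c+w\ell$ we call $\ell_e=\ell_{ij}:=\ell_i+\ell_j$ the
{\sl slope} of $e$. We always write $\bp=(p_0,p_1,p_2;q_1,q_2)$ for the
direction $\ell$ in the coordinates $\ba$.

\begin{lemma}\label{lem:pp}
Suppose that $\bp\in\Z^5$ and that no slope is zero. On the line put
$\bh(w):={}^t(\hgf(\ba),\,\hgf(\ba+\1)/w)$. Then
\[
\bh(w+1)=w^{-s(\bp)}\{B+O(1/w)\}\,\bh(w),
\]
where $B$ is a constant matrix with eigenvalues
$\prod_i(\xi+p_i)^{p_i}\prod_j(\xi+q_j)^{-q_j}$, and $\xi$ runs over the
two roots of $\xi(\xi+q_1)(\xi+q_2)=\prod_i(\xi+p_i)$.
\end{lemma}

\begin{proof}
This is the principal part expansion of \cite[Lemma 4.1]{EI}. The
constant offset of the line does not affect the leading terms of the
contiguous matrices, because their denominators have nonzero slopes.
The principal parts for $a_i\mapsto a_i+1$ and $b_j\mapsto b_j-1$ are
$X+p_i$ and $X+q_j$, where
\[
X=\begin{pmatrix}0&1\\ p_0p_1p_2/s(\bp)&
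(p_0p_1+p_1p_2+p_2p_0-q_1q_2)/s(\bp)\end{pmatrix}.
\]
So $B=\prod_i(X+p_i)^{p_i}\prod_j(X+q_j)^{-q_j}$, and the eigenvalues of
$X$ are the roots $\xi$.
\end{proof}

\section{Pentagon Integrals}\label{sec:pent}

A {\sl pentagon} is a $5$-cycle $C$ in $K_5$. Put
$I_C:=F\cdot\prod_{e\in C}\vG(x_e)$. For $C=\{13,12,24,45,35\}$,
Euler's double integral reads
\begin{equation}\label{eqn:pent}
I_C=\int_0^1\!\!\int_0^1\prod_{e\in C}z_e^{x_e}\,
\frac{d\xi\,d\eta}{\xi\eta(1-\xi)(1-\eta)}
\qquad(\rRe x_e>0\ \text{for}\ e\in C),
\end{equation}
where
\[
z_{13}=\xi,\quad z_{12}=\eta,\quad z_{24}=\frac{1-\xi}{1-\xi\eta},\quad
z_{45}=1-\xi\eta,\quad z_{35}=\frac{1-\eta}{1-\xi\eta}
\]
all lie in $(0,1)$. By symmetry every pentagon has such a representation.
This integral goes back to Dixon \cite{Dixon}. It has a Pochhammer
regularization: $I_C\prod_{e\in C}(1-e^{2\pi\ri x_e})$ is, for all $x$,
the integral of the same form over a fixed compact surface which avoids
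the singularities and on which the integrand is single-valued
(Hanson and Sha \cite{HS}).

For $\ell\in\R^5$ let $\cW(\ell)$ be the $\C(w)$-span of the restrictions
of $F$ to all lines $x=c+w\ell$, $c\in\C^5$. It is unchanged when $\ell$
is permuted, and its members have finitely many poles. Put
$\vG_C(w):=\prod_{e\in C,\,\ell_e\ne0}\vG(\ell_ew)$. The first estimate
below is the analogue of one for ${}_2F_1$ in \cite[\S2]{BF}.

\begin{lemma}\label{lem:growth}
Let $g\in\cW(\ell)$ and let $C$ be a pentagon.
\begin{enumerate}
\item $|g(\ri t)|\le|t|^{O(1)}\exp(\frac\pi2|t|\sum_{e\in C}|\ell_e|)$
as $t\to\pm\infty$.
\item If $\ell_e\ge0$ on $C$, then $g\vG_C$ grows at most polynomially as
$w\to+\infty$. If moreover at most one slope on $C$ is zero, then it
decays exponentially.
\item On any line $x=c+w\ell$, the entire function
$F/\prod_{e\in C,\,\ell_e\ne0}\vG(1-x_e)$ is of exponential type.
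In particular $F$ has order at most one on the line.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:pole}, $\cW(\ell)$ is spanned by restrictions to lines
with all $\rRe c_e>0$. On such a line \eqref{eqn:pent} is bounded for
$\rRe w=0$. It is also bounded for $w\ge0$ if $\ell_e\ge0$ on $C$. If at
most one slope on $C$ is zero, we may assume that
$\ell_{13},\ell_{24},\ell_{45}>0$. Then the integral decays exponentially,
since $z_{13}z_{24}z_{45}=\xi(1-\xi)\le1/4$. Stirling's formula now gives
(1) and (2).

The regularization shows that $F/\prod_{e\in C}\vG(1-x_e)$ is of
exponential type on $\C^5$. The forms $x_e$, $e\in C$, are coordinates.
Apply Cauchy's formula to $F$ in those $x_e$ with $\ell_e=0$, on small
fixed circles avoiding the integers. This gives (3).
\end{proof}

\section{Zeros on a Line of Rank One}\label{sec:zeros}

In \S\S\ref{sec:zeros}--\ref{sec:cover} we fix a rational line
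$L:x=c+w\ell$ of rank one, with $\bp$ a primitive integer vector.
Thus all slopes are integers. After an integer shift we may assume, by
Lemma \ref{lem:pole}, that $L$ is nondegenerate and that $f(w):=F|_L$ is
not identically zero. Every contiguous function on $L$ is then a rational
multiple of $f$. Put
\[
\Sigma:=\ell_1+\dots+\ell_5,\qquad \beta_m:=\sum_{i\ne m}x_i.
\]
For a vertex $m$, let $b$ be the slope of $\beta_m$, and define
$\ell^{(m)}$ by $\ell^{(m)}_i=\ell_i-b/2$ for $i\neq m$ and
$\ell^{(m)}_m=\ell_m+b/2$. For $\{i,j,k,l,m\}=\{1,\dots,5\}$ we have
\[
\ell^{(m)}_{im}=\ell_{im},\qquad \ell^{(m)}_{ij}=-\ell_{kl}.
\]
The line $\tau(L)$ has direction $\ell^{(5)}$, and the direction of
$\sigma(L)$ is a permutation of $-\ell^{(1)}$. So Lemma \ref{lem:caso} and
symmetry give, for each $m$, functions $g_m\in\cW(-\ell^{(m)})$ and
$h_m\in\cW(\ell^{(m)})$ with
\begin{equation}\label{eqn:div}
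f\,g_m=\prod_{e\not\ni m}\frac1{\vG(x_e)},\qquad
f\,h_m=\sin\pi\beta_m\prod_{e\ni m}\frac1{\vG(x_e)}.
\end{equation}

By the first equation the zeros of $f$ lie in finitely many classes
$\omega\in\C/\Z$. Since $f(w+1)/f(w)$ is rational, $f$ has a constant
order $\mu^+(\omega)$ at the points of $\omega$ far to the left, and a
constant order $\mu^-(\omega)$ far to the right. By
Lemma \ref{lem:growth} (3) and Hadamard's theorem,
\begin{equation}\label{eqn:had}
f(w)=R(w)\,e^{\kappa w}\prod_\omega
\vG(w-\omega)^{-\mu^+(\omega)}\,\vG(\omega-w)^{-\mu^-(\omega)}
\end{equation}
with $R\in\C(w)$ and $\kappa\in\C$, where a representative of each class
has been chosen. Put $d^\pm:=\sum_\omega\mu^\pm(\omega)$. The
{\sl reversal} $w\mapsto-w$ replaces $\ell$ by $-\ell$ and exchanges $d^+$
and $d^-$.

\begin{lemma}\label{lem:global}
Let $\{i,j,k,l,m\}=\{1,\dots,5\}$.
\begin{enumerate}
\item $d^+-d^-=2\Sigma$.
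\item $d^++d^--\frac2\pi|\rIm\kappa|\ge
|\ell_{ij}|+|\ell_{jk}|+|\ell_{kl}|-|\ell_{im}|-|\ell_{lm}|$.
\item If $\ell_{ij},\ell_{jk},\ell_{kl}\ge0$, then
$d^+\ge\ell_{ij}+\ell_{kl}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The slopes on any pentagon add up to $2\Sigma$. On the rays
$\arg w=\pi/4$ and $3\pi/4$, the logarithm of the modulus of the function
in Lemma \ref{lem:growth} (3) is therefore
$(2\Sigma-d^++d^-)\rRe w\log|w|+O(|w|)$. This proves (1).

By \eqref{eqn:had},
$\log|f(\ri t)|=\frac\pi2(d^++d^-)|t|-t\,\rIm\kappa+O(\log|t|)$.
Estimate $g_m$ by Lemma \ref{lem:growth} (1) with the cycle $(m,i,k,j,l)$.
For $-\ell^{(m)}$ its slopes have absolute values
$|\ell_{im}|,|\ell_{jl}|,|\ell_{il}|,|\ell_{ik}|,|\ell_{lm}|$.
Letting $t\to\pm\infty$ in the first equation of \eqref{eqn:div} gives (2).

For (3) we may assume that $b:=\ell_{ij}+\ell_{kl}$ is positive. It is the
slope of $\beta_m$. Estimating $h_m$ with the cycle $(m,k,l,i,j)$ gives
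$d^++d^-\ge b-\ell_{jk}+|\ell_{im}|+|\ell_{lm}|$. Now add
$d^+-d^-=b+\ell_{jk}+\ell_{im}+\ell_{lm}$.
\end{proof}

We turn to upper bounds. Let $G=G(\omega)$ be the graph on $\{1,\dots,5\}$
formed by the edges with $\ell_e>0$ and $x_e(\omega)\in\Z$. Write $|G|$
for its number of edges. Put $\ve_m=1$ if $G$ has two disjoint edges
avoiding $m$, and $\ve_m=0$ otherwise.

\begin{lemma}\label{lem:local}
The number $\mu=\mu^+(\omega)$ satisfies the following, for every vertex $m$.
\begin{enumerate}
\item $\mu\le|G|-\deg m$.
\item $\mu\le\deg m+\ve_m$.
\item $\mu\le|G|/2$, with equality only if $G$ is empty or consists of two
disjoint edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Work at a point of $\omega$ far to the left. There $e\in G$ if and only
if $x_e\in\Z_{\le0}$, and both $F(\ba)$ and $F(\ba+\1)$ vanish along $L$ to
order at least $\mu$. Since $x_{ij}+x_{kl}=x_{ik}+x_{jl}$, for distinct
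$i,j,k,l$ we have the rule
\begin{equation}\label{eqn:exch}
ij,\,kl\in G\ \text{and}\ x_{ik}\in\Z\quad\Longrightarrow\quad
ik\in G\ \text{or}\ jl\in G.
\end{equation}

(1) This follows from the first equation of \eqref{eqn:div}.

(2) The second equation of \eqref{eqn:div} gives the claim if
$\beta_m\notin\Z$. It also does so if $\ve_m=1$, since $\beta_m$ then has
positive slope. So let $\beta_m\in\Z$ and $\ve_m=0$. The edges of $G$
avoiding $m$ form a star, possibly empty, or a triangle. For a star, apply
(1) at its center.

For a triangle, let it be $123$ and let $m=5$. Then $x_{14}\in\Z$ and
$14\notin G$. If $i5\in G$ for some $i\le3$, apply (1) at $i$. If not, then
$45\notin G$ by \eqref{eqn:exch}, so $G$ is the triangle and we must show
that $\mu=0$. This follows from \eqref{eqn:div} with $m=4$ unless
$\beta_4\in\Z$. In that case all ten forms are integers, with $a_i\le0$ and
$b_j-a_i\ge1$. Say $n:=-a_0$ is the least of the $-a_i$. Then
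$P(z):=\hgF(\ba;z)/\{\vG(b_1)\vG(b_2)\}$ is a polynomial of degree exactly
$n$, and $s=n+(b_1-a_1)+(b_2-a_2)\ge n+2$. If $\mu>0$, then
$P(1)=P'(1)=0$. The hypergeometric equation has exponents $0,1,s$ at
$z=1$, so $P$ would vanish there to order $s>n$, which is impossible.

(3) Suppose that $\mu\ge|G|/2>0$. By (1) and (2),
\[
\mu-1\le\deg m\le|G|-\mu\le\mu\qquad\text{for all } m.
\]
If $\mu=1$, then $G$ consists of two disjoint edges. Let $\mu\ge2$, so that
no vertex is isolated. If $G$ were disconnected, a vertex of its
two-vertex component would violate (2). Hence $G$ is connected.

Suppose that $G$ is bipartite. It is not a star, by (1), so we may take its
parts to be $\{1,2,3\}$ and $\{4,5\}$. Then $x_4-x_5\in\Z$, and whichever
of $4,5$ has the smaller $\rRe x_i$ has degree $3$. Thus $\mu\ge3$, all
degrees are at least $2$, and $G=K_{2,3}$.

Suppose that $G$ is not bipartite. Then all ten forms are integers, and the
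vertex with least $x_i$ has degree $4$. Thus $\mu\ge4$ and all degrees are
at least $3$. Applied to the vertex with greatest $x_i$, this shows that at
most one form is positive. Hence $|G|\ge9$, $\mu\ge5$ and $G=K_5$.

It remains to show that $\mu\le2$ for $K_{2,3}$ and $\mu\le4$ for $K_5$.
In both cases all $b_j-a_i$ lie in $\Z_{\le0}$ at our point, and $b_1-b_2$
takes an integer value $k$. The functions $y_1/\vG(s)$ and $y_2/\vG(s)$
are holomorphic in $\C^5$ near the point and near its shift by $\1$.
They agree on the hyperplane $b_1-b_2=k$, because at a generic point of it
with $\rRe s>0$,
\[
y_1=y_2=\sum_{t\in\Z-b_1}
\frac{\prod_i\vG(a_i+t)}{\vG(1+t)\vG(b_1+t)\vG(b_2+t)}.
\]
So $Y:=(y_1-y_2)/\{\vG(s)(b_1-b_2-k)\}$ is holomorphic near both points.
From \eqref{eqn:S} and its image under $b_1\leftrightarrow b_2$ we get
\begin{gather*}
F(\ba)Y(\ba+\1)-a_0a_1a_2F(\ba+\1)Y(\ba)
=\frac{T(\ba)}{\pi^4\vG(s)}\prod_{i,j}\vG(1+a_i-b_j),\\
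T(\ba):=\frac{\sin\pi b_1\prod_i\sin\pi(b_2-a_i)
-\sin\pi b_2\prod_i\sin\pi(b_1-a_i)}{b_1-b_2-k}.
\end{gather*}
Thus $\mu$ is at most the order of $T/\vG(s)$ along $L$.

Put $\Pi(t):=\prod_i(t-p_i)$, and note that $q_1,q_2>\max p_i$.
For $K_{2,3}$ we have $b_1\notin\Z$, since otherwise \eqref{eqn:exch} would
put $12$ or $45$ in $G$. The quadratic Taylor term of $T$, evaluated on
$\bp$, is a nonzero multiple of the divided difference of $\Pi$ at
$q_1,q_2$, which is positive. As $1/\vG(s)\ne0$, we get $\mu\le2$.
For $K_5$ all $p_i$ are positive. The cubic term of $T$ is a nonzero
multiple of $q_1q_2$ times the divided difference of $\Pi(t)/t$, which is
again positive. As $1/\vG(s)$ has a simple zero, we get $\mu\le4$.
\end{proof}

Write $t^+:=\max(t,0)$ and $n_m:=\sum_\omega\ve_m$. An edge $e$ belongs to
$G(\omega)$ for exactly $\ell_e^+$ classes. Summing (1) and (2) of
Lemma \ref{lem:local} therefore gives
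\begin{align}
d^+&\le\sum_{e\not\ni m}\ell_e^+,\label{eqn:A}\\
d^+&\le\sum_{e\ni m}\ell_e^++n_m.\label{eqn:B}
\end{align}

\section{Directions}\label{sec:dir}

The goal of this section is to rule out slopes of mixed sign.

\begin{proposition}\label{prop:dir}
After a reversal if necessary, all ten slopes are nonnegative.
\end{proposition}

Order the vertices so that $\ell_1\ge\dots\ge\ell_5$. A reversal followed by
reordering replaces $\ell_{34},\ell_{25},\ell_{24}$ by
$-\ell_{23},-\ell_{14},-\ell_{24}$. We need two lemmas.

\begin{lemma}\label{lem:star}
If $\ell_{34}\ge0$, then all slopes are nonnegative.
\end{lemma}

\begin{proof}
Every edge of negative slope contains $5$. So \eqref{eqn:A} for the
reversed line gives $d^-=0$, and $d^+=2\Sigma$.

Suppose first that $\ell_{35}\ge0$. Since
$n_5\le\ell_{14}+\ell_{24}+\ell_{34}$, inequality \eqref{eqn:B} gives
$2\Sigma\le\sum_{i\le3}(\ell_{i4}+\ell_{i5})=2\Sigma+\ell_{45}$.
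So the least slope $\ell_{45}$ is nonnegative.

Now suppose that $\ell_{35}<0$. Inequality \eqref{eqn:A} with $m=1$ reads
$2\ell_{15}\le\ell_{25}^+$, so $\ell_{15}\le0$. Put
$b:=\ell_1+\dots+\ell_4$. Then $d^+\le n_5\le b$ by \eqref{eqn:B}, while
$d^+\ge b$ by Lemma \ref{lem:global} (3). Hence $2\Sigma=n_5=b$ and
$\ell_5=-b/2$. Also $b>0$, since otherwise $\ell=0$. It follows that
\[
\ell':=-\ell^{(5)}=(-\ell_{15},-\ell_{25},-\ell_{35},-\ell_{45},0)
\]
has nonnegative entries. Since $n_5>0$, two disjoint edges avoiding $5$
have positive slope, so at least two entries of $\ell'$ are positive.

Choose a pentagon $C$ in which two such vertices are not adjacent. Both
$g_5(w)$ and $h_5(-w)$ belong to $\cW(\ell')$. Apply
Lemma \ref{lem:growth} (2) to the first with $C$, and to the second with
the complementary pentagon. We find that
\[
g_5(w)\,h_5(-w)\prod_{\ell_e\ne0}\vG(|\ell_e|w)
\]
decays exponentially as $w\to+\infty$. By \eqref{eqn:div} this function is
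$\sin(\pi\beta_5(-w))/\{f(w)f(-w)\}$ times a factor asymptotic to a nonzero
multiple of a power of $w$. The sine is periodic and not identically zero.
By \eqref{eqn:had} and the reflection formula, $f(w)f(-w)$ grows at most
polynomially on the real axis. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:tri}
The case $\ell_{34}<0\le\ell_{25}$ does not occur.
\end{lemma}

\begin{proof}
The edges of negative slope form the triangle $345$, so
Lemma \ref{lem:local} (2) for the reversed line gives $d^-=0$. With
$t:=\Sigma-\ell_1$ we have $d^+=2\ell_1+2t$. Use Lemma \ref{lem:global} (2)
with $(i,j,k,l,m)=(4,3,1,2,5)$, and \eqref{eqn:A} with $m=1$:
\[
2\ell_1+\tfrac2\pi|\rIm\kappa|\le2\ell_1+2t\le2\ell_2+t.
\]
Hence $t=0$, $\ell_1=\ell_2$ and $\kappa\in\R$. Moreover \eqref{eqn:A} is an
equality for $m=1,2$, so Lemma \ref{lem:local} (1) is an equality for these
vertices at every $\omega$.

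Relabel so that the triangle is $123$ and $\bp=(-k_0,-k_1,-k_2;0,0)$ with
$0<k_0\le k_1\le k_2$. Then $\mu^+(\omega)=\#\{i:b_j-a_i\in\Z\}$ for both
$j=1$ and $j=2$. Put $\zeta_j:=e^{2\pi\ri b_j}$, a constant, and
$A_i:=e^{-2\pi\ri a_i}$, a monomial of degree $k_i$ in $e^{2\pi\ri w}$.
Polynomials with the same roots and constant term $1$ are equal, so
\[
\prod_i(1-\zeta_1A_i)=\prod_i(1-\zeta_2A_i).
\]

Suppose that $\zeta_1=\zeta_2$. At a root, $G$ consists of the edges $i4,i5$
for $\mu^+$ vertices $i\le3$, and possibly of $45$. If $\mu^+$ were $1$ or
$2$, an isolated vertex would violate Lemma \ref{lem:local} (2). So all
roots are triple and $k_0=k_1=k_2$.

Suppose that $\zeta_1\ne\zeta_2$. The terms of degree $k_0$ force $k_0=k_1$.
If $k_2>k_1$, they also force $A_0+A_1=0$, and then the terms of degree
$k_2$ force $k_2=2k_0$.

As $\bp$ is primitive, $(k_0,k_1,k_2)$ is $(1,1,1)$ or $(1,1,2)$.
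Let $h(w):=\hgf|_L$. Since $d^+=s(\bp)$ and $\kappa$ is real, formula
\eqref{eqn:had} shows that $w^{s(\bp)}h(w+1)/h(w)$ has a real limit at
infinity. The vector $\bh/h$ is rational, so this limit is an eigenvalue of
the matrix $B$ in Lemma \ref{lem:pp}. In the two cases the eigenvalues are
\[
(\xi-1)^{-3},\quad \xi=\frac{3\pm\sqrt{-3}}6;\qquad
(\xi-1)^{-2}(\xi-2)^{-2},\quad \xi=\frac{5\pm\sqrt{-7}}8.
\]
None of them is real.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dir}]
Apply the two lemmas to the line and to its reversal. The only case left is
$\ell_{34},\ell_{25}<0<\ell_{23},\ell_{14}$.
Lemma \ref{lem:global} (3) for the path $(4,1,2,3)$, together with
\eqref{eqn:A} for $m=1$, gives
$\ell_{14}+\ell_{23}\le d^+\le\ell_{23}+\ell_{24}^+$. So $\ell_{24}>0$.
The same argument for the reversal gives $\ell_{24}<0$, a contradiction.
\end{proof}

\section{Exact Coverings}\label{sec:cover}

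\begin{proposition}\label{prop:cover}
Every rational line of rank one is exceptional.
\end{proposition}

\begin{proof}
We may assume that all slopes are nonnegative and that
$\ell_1\ge\dots\ge\ell_5$. Then $d^-=0$ and
\[
\sum_\omega\mu^+(\omega)=2\Sigma=\frac12\sum_e\ell_e
=\frac12\sum_\omega|G(\omega)|.
\]
By Lemma \ref{lem:local} (3), every nonempty $G(\omega)$ consists of two
disjoint edges. There are $2\Sigma$ such classes, and the vertex $m$ is
covered in $\Sigma+3\ell_m$ of them. So
\begin{equation}\label{eqn:nm}
n_m=\Sigma-3\ell_m\ge0.
\end{equation}

For $\ell_e>0$ let $X_e$ be the arithmetic progression $\{w:x_e\in\Z\}$.
Call distinct edges $e,e'$ {\sl linked} if $X_e$ meets $X_{e'}$. Linked
edges are disjoint, so each $X_e$ is partitioned by at most three
intersections $X_e\cap X_{e'}$. The indices in such a partition have
reciprocal sum $1$, and no two of them are coprime. They are therefore
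$(1)$, $(2,2)$, $(3,3,3)$ or $(2,4,4)$.

Let $e,e'$ be linked, with $\ell_e:\ell_{e'}=k:k'$ in lowest terms. Their
intersection has index $k$ in $X_e$, index $k'$ in $X_{e'}$, and index
$k+k'$ in $\{w:x_e+x_{e'}\in\Z\}$. So $k,k'\le4$ and
$k+k'\in\{2,3,4,5,7\}$. Also
\[
k'x_e\equiv kx_{e'},
\]
where $\equiv$ means that the difference is an integer constant on $L$.

\medskip
{\sl The direction.} Only ratios of slopes matter from now on, so rescale
to make $\ell_1+\dots+\ell_4=1$. The linked pairs avoiding $5$ give
disjoint subprogressions of $\{w:\beta_5\in\Z\}$. Call the list of their
indices the {\sl type}, and let $\delta$ be its reciprocal sum. By
\eqref{eqn:nm}, $\delta=1-2\ell_5$, and hence $\frac12\le\delta\le1$. Since
no two indices are coprime, the type is one of
\[
(2),\ (2,2),\ (2,4),\ (3,3,3),\ (5,5,5),\ (3,3),\ (4,4),\ (2,4,4),\ (4,4,4).
\]
From $n_1\ge0$ and $\ell_4\ge\ell_5$ we get
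\begin{equation}\label{eqn:dens}
\ell_{34}+\ell_{24}=1-\ell_1+\ell_4\ge1-\frac{1+\ell_5}3+\ell_5
=1-\frac\delta3.
\end{equation}
In the three pairs of disjoint edges avoiding $5$, the smaller slopes are
$\ell_{34}\le\ell_{24}\le\min(\ell_{14},\ell_{23})$. In a linked pair of
index $2,3,4,5$ the smaller slope is at most
$\frac12,\frac13,\frac14,\frac25$ respectively. So \eqref{eqn:dens}
excludes the last four types. For $(2,4)$, $(3,3,3)$ and $(5,5,5)$ it must
be an equality, and $\ell$ is then proportional to $(3,3,1,1,1)$,
$(1,1,1,0,0)$ and $(2,1,1,1,1)$ respectively.

\medskip
{\sl The offsets.} We have $x_i\not\equiv x_j$ for $i\ne j$. Otherwise
$X_{ik}=X_{jk}$ for a third vertex $k$ with $\ell_{ik}>0$, whereas adjacent
edges are never linked.

{\sl Type $(2)$.} All $\ell_i$ are equal. Each edge has one partner, and
each vertex is avoided by one linked pair. After relabeling, two of the
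pairs are $(12,34)$ and $(13,25)$. The others must be $(14,35)$, $(23,45)$
and $(24,15)$. For $t_i:=x_i-x_5$ the resulting congruences give
$t_2\equiv-t_1$, $t_3\equiv-2t_1$, $t_4\equiv2t_1$ and $5t_1\equiv0$.
As $t_1\not\equiv0$, we obtain $L_3$.

{\sl Type $(2,2)$.} Here $\ell_5=0$. Relabel so that the pairs are $(13,24)$
and $(14,23)$, with $\ell_1=\ell_2\ge\ell_3=\ell_4$. Then
$x_2-x_1\equiv x_4-x_3\equiv\frac12$. Since $X_{23}=X_{14}$ and
$X_{24}=X_{13}$, the disjoint sets $X_{15}$ and $X_{25}$ lie in $X_{34}$.
Hence $\ell_1=\ell_3$ and $2x_{15}\equiv x_{34}$. Likewise
$2x_{35}\equiv x_{12}$, and adding gives $4x_5\equiv0$. If
$2x_5\equiv\frac12$, then $x_1\equiv x_3$ or $x_1\equiv x_4$, which is
excluded. So $2x_5\equiv0$ and $x_3-x_1\equiv\pm\frac14$. After a shift by
$(\frac12,\dots,\frac12)$ if necessary, we obtain $L_2$.

{\sl Type $(3,3,3)$.} The vertices $4$ and $5$ play the same role. So
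$x_{jk}\equiv2x_{i4}\equiv2x_{i5}$ for $\{i,j,k\}=\{1,2,3\}$. It follows
that $3x_1\equiv3x_2\equiv3x_3$, so $x_1,x_2,x_3$ are congruent to
$t,t\pm\frac13$ in some order, for a parameter $t$ on $L$. Then
$2x_4\equiv2x_5\equiv0$, and we obtain $L_1$.

{\sl Type $(2,4)$.} The vertices $3,4,5$ play the same role. So
$x_{12}\equiv3x_{kl}$ for all distinct $k,l\ge3$. Thus $x_3,x_4,x_5$ are
congruent to $t,t\pm\frac13$ in some order, and $x_{12}\equiv6t$. The pair
of index $2$ gives $x_1-x_2\equiv\pm\frac13$. Hence $x_1,x_2$ are congruent
to $3t\pm\frac16$ or to $3t\pm\frac13$. In the second case $12$ and an
adjacent edge are both integral at $t=0$, which is excluded. The first case
is $L_4$.

{\sl Type $(5,5,5)$.} Here $2x_{1k}\equiv3x_{lm}$ for all distinct
$k,l,m\ge2$. So $2(x_2-x_3)\equiv3(x_2-x_3)\equiv0$, which contradicts
$x_2\not\equiv x_3$.
\end{proof}

\section{Exceptional Lines}\label{sec:exc}

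\begin{proposition}\label{prop:exc}
The lines $L_1,\dots,L_4$ have rank one, and formulas
\eqref{eqn:L1}--\eqref{eqn:L4} hold.
\end{proposition}

\begin{proof}
Let $\cB(z)$ be the power series with $\cB=1+\frac4{27}z\cB^3$. On $L_1$,
Lagrange inversion gives $\hgF(\ba;z)=\cB^{6w-1}$. Since $\cB(1)=3/2$,
this proves \eqref{eqn:L1}. The differential equation expresses
$\hgF(\ba-\1;z)$ through its derivatives, hence through $\hgF(\ba;z)$ and
its derivatives. It is therefore $\cB^{6w}$ times a rational function of
$(w,\cB)$. Its limit at $z=1$ is finite, because $s(\ba-\1)=3/2$. So
$F(\ba-\1)/F(\ba)\in\C(w)$, and $L_1$ has rank one by Lemma \ref{lem:pole}.

On the other three lines all slopes are positive. The following table
defines a function $\gamma(w)$ and lists the eigenvalues
$\lambda,\lambda'$ of $B$ from Lemma \ref{lem:pp}.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
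&\bp&\gamma(w)&\lambda&\lambda'\\ \hline
L_2&(2,2,2;4,3)&\vG(8w)&(\sqrt2-1)^4&(\sqrt2+1)^4\\
L_3&(1,1,1;2,2)&\vG(5w-1)&\phi^{-5}&-\phi^5\\
L_4&(1,1,1;3,3)&\vG(3w)\vG(6w-\frac12)&(\frac{2\sqrt3-3}4)^3&
-(\frac{2\sqrt3+3}4)^3
\end{array}
\]

If $a_0\in\Z_{\le0}$, then $F$ is a finite sum divided by $\vG(s)$.
By symmetry, $F$ vanishes whenever the forms of two disjoint edges lie in
$\Z_{\le0}$. The poles of $\gamma$ are simple, and this happens at each of
them. For $k=0,1,2,\dots$ the pairs of edges are, periodically,
\begin{align*}
L_2,\ w=-\tfrac k8:\quad&(13,25),\ (14,23),\ (24,35),\ (12,34),\\
&(13,45),\ (14,23),\ (24,15),\ (12,34);\\
L_3,\ w=\tfrac{1-k}5:\quad&(12,34),\ (13,45),\ (23,15),\ (14,25),\ (24,35);\\
L_4,\ w=-\tfrac k3:\quad&(13,45),\ (23,45),\ (12,45);\\
L_4,\ w=\tfrac{1-2k}{12}:\quad&(24,15),\ (34,25),\ (14,35).
\end{align*}
Put $E:=\vG(s)\prod_i\vG(a_i)/\gamma$ and $\bH:=\bh/E$. The first component
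$H=\gamma F$ of $\bH$ is thus entire, and the second has finitely many
poles. By Lemma \ref{lem:growth}, both have order at most one and grow at
most polynomially on the imaginary axis. We have
$E(w+1)/E(w)\sim\chi w^{-s(\bp)}$ with $\chi=2^{-18},5^{-5},6^{-6}$
respectively, so
\begin{equation}\label{eqn:rec}
\bH(w+1)=\{B/\chi+O(1/w)\}\,\bH(w).
\end{equation}

Let $C$ be the pentagon in \eqref{eqn:pent}, and let $\vartheta\le1$ be the
supremum of $\prod_{e\in C}z_e^{\ell_e}$. The integrand is positive for
large real $w$, so $I_C^{1/w}\to\vartheta$ as $w\to+\infty$. By dominated
convergence, $I_C=o(\vartheta^w)$. The same holds at $\ba+\1$. Stirling's
formula gives
\[
H/I_C=\gamma\Big/\prod_{e\in C}\vG(x_e)\sim\text{const}\cdot w\,(\nu/\chi)^w,
\qquad \nu=1,\ 1,\ \tfrac1{16}\ \text{respectively}.
\]
Hence $\|\bH(w)\|^{1/w}\to\rho:=\nu\vartheta/\chi$ and $H=o(w\rho^w)$.
By the Poincar\'e--Perron theorem, the exponential growth rate of a nonzero
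solution of \eqref{eqn:rec} is the modulus of an eigenvalue of $B/\chi$.
Since $\chi\rho\le1<|\lambda'|$, we have $\rho=\lambda/\chi$.

The matrix $(B/\chi)^{-1}$ has spectral radius $1/\rho$. Running
\eqref{eqn:rec} backwards shows that $\rho^{-w}\bH(w)=O(e^{\epsilon|w|})$
for every $\epsilon>0$ on the negative real axis, as well as on the
positive one. Clear the poles by a polynomial factor. The
Phragm\'en--Lindel\"of principle in the four quadrants shows that the
resulting entire functions have exponential type zero. They grow at most
polynomially on the imaginary axis, so they are polynomials. Thus
$\rho^{-w}\bH$ is rational, and the line has rank one.

Finally $\rho^{-w}H$ is a polynomial which is $o(w)$, hence a constant.
So $F=\text{const}\cdot\rho^w/\gamma(w)$. If $x_e=0$, then
$F=\prod\vG(x_{e'})^{-1}$ over the three edges $e'$ disjoint from $e$, as
one sees by taking $x_e=a_0$. Using this at $w=\frac18,\frac25,\frac13$
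respectively determines the constants. Together with the duplication
formula for $\vG(8w)$, this gives \eqref{eqn:L2}--\eqref{eqn:L4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\bp^*\ne0$ be an integer shift preserving $Z$. Since $Z$ is
algebraic, it is a union of lines with direction $\bp^*$. Suppose that
$PF(\ba)+QF(\ba+\1)=0$ on $Z$, with polynomials $P,Q$ that do not both
vanish on $Z$. If $\dim Z=1$, then $Z$ is exceptional by
Lemma \ref{lem:pole} and Proposition \ref{prop:cover}.

If $\dim Z\ge2$, remove from $Z$ the locus $P=Q=0$, the hyperplanes
$x_e\in\Z_{\le0}$ and the exceptional lines. These cut out countably many
proper subvarieties, so some point remains. The line through it with
direction $\bp^*$ is nondegenerate, of rank one and not exceptional. This
contradicts Proposition \ref{prop:cover}.

So $F(\ba)$ and $F(\ba+\1)$ are independent when $Z$ is not exceptional.
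The rest of (1) follows from \eqref{eqn:UV}. So does (2), with
$u=V(\ba;\bq)/\vD$ and $v=-V(\ba;\bp)/\vD$. Under the hypothesis of (3), the
companions and the coefficients in \eqref{eqn:simul} restrict to $Z$, and
$y_0(\ba)$, $y_0(\ba+\1)$ are independent. A relation
$\sum_kc_ky_0(\ba+\bp_k)=0$ then forces
$\sum_kc_kr_1(\ba;\bp_k)=\sum_kc_kr(\ba;\bp_k)=0$ on $Z$. By
\eqref{eqn:simul} it holds for every companion.

An exceptional line has rank one by Proposition \ref{prop:exc}, so (1) and
(2) fail for $\bp=0$, $\bq=\1$. No $x_e$ is identically an integer on it.
By \eqref{eqn:ten}, the relation between $y_0(\ba)$ and $y_0(\ba+\1)$ is not
satisfied by $y_\infty$, so (3) fails as well.
\end{proof}

\section{Concluding Remarks}

Theorem \ref{thm:main} determines the reach of Ebisu's method for
$\hgF(1)$. Suppose that, on a nondegenerate rational line, the series is an
exponential times a quotient of gamma functions whose arguments have
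rational slopes. Then $F(\ba+\bp)/F(\ba)$ is rational for some nonzero
integer vector $\bp$ along the line. By the theorem, either $V(\ba;\bp)$
vanishes on the line, so that the formula comes from contiguous relations,
or the line is exceptional. The second alternative is really needed.
On $L_2,L_3,L_4$ we have $|\lambda|\ne|\lambda'|$, so each power $B^k$,
$k\ne0$, is a nonscalar polynomial in $X$ and has a nonzero $(1,2)$ entry.
Hence $V(\ba;k\bp)$ never vanishes identically on these lines.

Two questions are not settled here. We have not classified the families on
which $V(\ba;\bp)$ vanishes; these include the planes of Watson, Dixon and
Whipple. We have also not treated subvarieties without an integer shift,
since our proof uses the recurrence $f(w+1)/f(w)\in\C(w)$ and the reality of
the slopes. It would be interesting to know whether the exceptional lines
are the only algebraic curves, not contained in a hyperplane
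$x_e\in\Z_{\le0}$, on which $F(\ba)$ and $F(\ba+\1)$ are linearly dependent.

\end{document}
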